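\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathsf{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Chaos on Peano continua by reparametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Karasov\'a and Vejnar (2025) that on each Peano continuum there is an exact map whose periodic points are dense. A single integral reparametrizes any curve filling the continuum, so that the curve becomes a factor map from an interval system in which every interval doubles in length until it covers the whole space. The proof needs no partitions and no sequence of approximating maps. Apart from elementary facts, it uses only the Hahn--Mazurkiewicz theorem and the Baire category theorem.
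\end{abstract}

\section{Introduction}

This note concerns the question of which compact metric spaces carry chaotic dynamics. We work with exact Devaney chaos \cite{KM}, which asks that the periodic points be dense and that each nonempty open set be mapped onto the whole space by some iterate. On the interval $I=[0,1]$ the tent map is an example. We first recall what is known for other Peano continua.

For finite-dimensional Peano continua, the existence of exact maps goes back to a construction of Agronsky and Ceder \cite{AC}; see the accounts in \cite{KV,Spitalsky}. On dendrites, Boro\'nski, Minc and \v{S}timac \cite{BMS} obtained mixing maps that factor through $I$.

For a nondegenerate totally regular continuum $X$, that is, one of finite length in a suitable metric, \v{S}pitalsk\'y \cite{Spitalsky} constructed an exact Devaney chaotic map of finite entropy. His work is the closest to ours. From a representation of $X$ as an inverse limit of graphs he obtains a convex metric, a curve $\gamma$ filling $X$ and a real function $u$ on $X$ such that
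\begin{equation}\label{eq:length}
c_1|J|\leq \mathcal H^1(\gamma(J))\leq c_2|u(\gamma(J))|
\end{equation}
for all closed parameter intervals $J$. Here $c_1,c_2$ are positive constants, $|\cdot|$ is the length of an interval and $\mathcal H^1$ is the one-dimensional Hausdorff measure. He then composes $u$, a piecewise linear zigzag and $\gamma$.

The general case was settled by Karasov\'a and Vejnar \cite{KV}. Our aim is a simpler proof of their theorem.

\begin{thmx}[Karasov\'a, Vejnar; proved below as Theorem \ref{thm:main}]\label{Main}
If $X$ is a Peano continuum, then some continuous map $f:X\to X$ is exact Devaney chaotic.
\end{thmx}

The proof in \cite{KV} is the only earlier one we know in this generality. It uses Bing's partitioning theorem \cite{Bing}, together with upper semicontinuous decompositions that supply maps locally constant on a dense set. Covers, maps and finite sets of periodic points are then built by an induction maintaining seven conditions, and $f$ is the limit. Later, Karasov\'a, Kowalewski and Oprocha \cite{KKO} found a mixing, non-exact map on every nondegenerate Peano continuum. Their construction passes through $I$, and its curve is again obtained by successive approximations.

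Our observation is that the dynamics needs only the outer inequality in \eqref{eq:length}, and that this inequality is easy to achieve on every nondegenerate Peano continuum. Take any continuous surjection $\alpha:I\to X$ and a continuous $u:X\to\R$ that is one-to-one on $\alpha(I\cap\Q)$. It suffices to run through $\alpha$ with the new time
\[
m(t)=\int_0^t |u(\alpha([s,t]))|\,ds.
\]
This is Lemma \ref{lem:curve}, and it is the contribution of this note. The passage from that lemma to Theorem \ref{Main} follows \v{S}pitalsk\'y's scheme. Functions that are one-to-one on a countable set are used for a similar purpose in \cite[Lemma 4.1]{KKO}. The idea of parametrizing a curve by a finite substitute for arc length is classical: see the $\mu$-length of Morse \cite{Morse}, which builds on work of Whitney, and also \cite{HOT}.

The same map has the specification property (Remark \ref{rem:spec}), but we obtain no upper bound on its entropy. We do not treat the separate density and genericity theorems of \cite{KV}, which are continued in \cite{KKO2}.

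\section{Preliminaries}

All maps are continuous. By an interval we mean a nondegenerate compact interval in $\R$. For a nonempty compact connected set $J\subseteq\R$ we write $|J|$ for its length.

\subsection{Peano continua}

A Peano continuum is a nonempty compact, connected and locally connected metrizable space. We need just one result of continuum theory; see \cite[Theorem 8.18]{Nadler}.

\begin{proposition}[Hahn, Mazurkiewicz]\label{prop:HM}
For every Peano continuum $X$ there is a continuous surjection $\alpha:I\to X$.
\end{proposition}

The next fact is standard.

\begin{lemma}\label{lem:injective}
If $D$ is a countable subset of a compact metric space $(X,d)$, then some map $u:X\to\R$ is one-to-one on $D$.
\end{lemma}

\begin{proof}
For distinct $x,y\in D$, the set $\{u:u(x)\ne u(y)\}$ is open in the Banach space $\C(X,\R)$ of continuous functions. It is also dense: if $u(x)=u(y)$, then it contains $u+\varepsilon\, d(x,\cdot)$ for all $\varepsilon>0$. By the Baire category theorem, these countably many sets have a common element.
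\end{proof}

\subsection{Dynamical systems}

A map $f:X\to X$ is \emph{exact} if each nonempty open $U\subseteq X$ satisfies $f^n(U)=X$ for some $n\geq1$. It is \emph{exact Devaney chaotic} if, in addition, its periodic points are dense; the transitivity required in Devaney's definition follows from exactness. We call $f$ a \emph{factor} of $g:Y\to Y$ if $f\circ\gamma=\gamma\circ g$ for some surjective map $\gamma:Y\to X$.

\section{Exact Devaney chaos on Peano continua}

\begin{lemma}\label{lem:curve}
For every nondegenerate Peano continuum $X$ there are a surjective map $\gamma:I\to X$ and a map $u:X\to\R$ such that
\[
|u(\gamma(J))|\geq|J|\qquad\text{for every interval }J\subseteq I.
\]
\end{lemma}

\begin{proof}
Choose a surjective map $\alpha:I\to X$ by Proposition \ref{prop:HM}, and a map $u:X\to\R$ that is one-to-one on $\alpha(I\cap\Q)$ by Lemma \ref{lem:injective}. For $0\leq s\leq t\leq1$ put
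\[
w(s,t):=|u(\alpha([s,t]))|,\qquad m(t):=\int_0^t w(s,t)\,ds.
\]
The function $w$ is continuous because $u\circ\alpha$ is uniformly continuous. For $a<b$ in $I$ we have
\[
m(b)-m(a)=\int_0^a\bigl(w(s,b)-w(s,a)\bigr)\,ds+\int_a^b w(s,b)\,ds.
\]
Both integrands lie between $0$ and $w(a,b)$. For the first, this is because the images of $[s,a]$ and $[a,b]$ under $u\circ\alpha$ have a common point; for the second, because $[s,b]\subseteq[a,b]$. Hence
\begin{equation}\label{eq:m}
0\leq m(b)-m(a)\leq w(a,b),
\end{equation}
and so $m$ is nondecreasing and continuous.

Suppose that $m(a)=m(b)$. Then the second integrand, being continuous and nonnegative, vanishes identically, and in particular $w(a,b)=0$. Thus $u\circ\alpha$ is constant on $[a,b]$. By the choice of $u$, the map $\alpha$ is constant on $[a,b]\cap\Q$, and therefore on $[a,b]$. This shows that $\alpha$ is constant on each fiber of $m$.

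Since $\alpha$ is not constant, it follows that $m(1)>m(0)=0$. Dividing $u$, and with it $w$ and $m$, by $m(1)$, we may assume that $m(1)=1$. Now $m:I\to I$ is a continuous surjection, hence a quotient map by compactness. Therefore $\alpha=\gamma\circ m$ for a continuous surjection $\gamma:I\to X$. Every interval $J\subseteq I$ has the form $[m(a),m(b)]=m([a,b])$ with $a<b$. Then $\gamma(J)=\alpha([a,b])$, and \eqref{eq:m} gives
\[
|u(\gamma(J))|=w(a,b)\geq m(b)-m(a)=|J|.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
On every Peano continuum $X$ there is an exact map $f:X\to X$ whose periodic points are dense.
\end{theorem}

\begin{proof}
If $X$ is a point, take the identity. Otherwise let $\gamma$ and $u$ be as in Lemma \ref{lem:curve}, define the zigzag $z:\R\to I$ by $z(t):=\dist(4t,2\Z)$, and put
\[
f:=\gamma\circ z\circ u:X\to X,\qquad g:=z\circ u\circ\gamma:I\to I.
\]
Then $f\circ\gamma=\gamma\circ g$, so $f^n\circ\gamma=\gamma\circ g^n$ for all $n$.

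The zigzag maps each interval $[k/4,(k+1)/4]$, $k\in\Z$, onto $I$ with slope $\pm4$. Any interval $K\subseteq\R$ either contains one of these intervals or has at least half of its length in one of them. Hence $|z(K)|\geq\min\{1,2|K|\}$. Taking $K=u(\gamma(J))$ and using Lemma \ref{lem:curve}, we get
\begin{equation}\label{eq:double}
|g(J)|\geq\min\{1,2|J|\}\qquad\text{for every interval }J\subseteq I.
\end{equation}

Let $U\subseteq X$ be nonempty and open. As $\gamma$ is continuous and onto, there is an interval $J\subseteq I$ with $\gamma(J)\subseteq U$. Choose $n\geq1$ with $2^n|J|\geq1$. Applying \eqref{eq:double} $n$ times gives $g^n(J)=I$, and so
\[
f^n(U)\supseteq f^n(\gamma(J))=\gamma(g^n(J))=\gamma(I)=X.
\]
Thus $f$ is exact. Moreover, $g^n$ takes both values $0$ and $1$ on $J$, so $g^n(t)-t$ is nonpositive at one point of $J$ and nonnegative at another. By the intermediate value theorem, $g^n(p)=p$ for some $p\in J$. Then $f^n(\gamma(p))=\gamma(p)$, so $\gamma(p)$ is a periodic point of $f$ in $U$.
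\end{proof}

\begin{remark}\label{rem:spec}
The map $f$ constructed above is a factor of the interval map $g$, which is exact by \eqref{eq:double} and hence topologically mixing. Every topologically mixing map of $I$ has the specification property \cite{Blokh}, and this property passes to factors \cite[21.4]{DGS}. Just as in \cite[Proposition B]{Spitalsky}, it follows that $f$ has the specification property.
\end{remark}

\end{document}
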